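\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\del{\partial}
\newcommand\tb{\operatorname{tb}}
\newcommand\tw{\operatorname{tw}}
\newcommand\rot{\operatorname{rot}}
\newcommand\Rot{\operatorname{Rot}}
\newcommand\tbbf{\overline{\tb}}
\newcommand\rotbf{\overline{\rot}}

\begin{document}

\title{Planar Legendrian $\Theta$-graphs via vertex twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact Topology, Legendrian graphs}
\subjclass[2010]{53D10; 57M15; 05C10}

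\begin{abstract}
We give a short proof of Lambert-Cole and O'Donnol's classification of topologically trivial Legendrian $\Theta$-graphs. One convex disk shows that every such graph comes from a standard one by vertex twists, and one identity between fronts decides when two sequences of twists give the same graph. The classification then reduces to counting the letters of a word. We also correct the count of unlabeled graphs when relabelings may exchange the two vertices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A graph embedded in a contact 3-manifold is {\it Legendrian} when all of its edges are tangent to the contact planes. After trees and circles, a basic case to classify is the $\Theta$-graph, which has two vertices joined by three edges.

Eliashberg and Fraser showed that a Legendrian unknot in $(S^3,\xi_{std})$ is determined by its Thurston--Bennequin and rotation numbers \cite{EF}. O'Donnol and Pavelescu extended these invariants to graphs \cite{OP-1}. They found which values occur for $\Theta$-graphs with unknotted cycles, and showed that these values do not always determine a topologically trivial $\Theta$-graph \cite{OP-Theta}. Lambert-Cole and O'Donnol completed the classification in \cite{LO-Theta}. They deduce it from their theorem that a topologically trivial Legendrian graph is determined by its ribbon and rotation numbers \cite{LO-Planar}. The proof of that theorem compares convex spheres through sequences of bypass attachments, and it needs a second argument for graphs that lie on no convex sphere. The deduction then realizes the invariants by a case analysis. We know of no other proof.

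In this paper we prove the classification directly, using no result of \cite{LO-Planar,LO-Theta,OP-Theta}. We never make a sphere convex. The only convex surface we need is the disk bounded by a cycle of {\it least} Thurston--Bennequin number. Either this disk destabilizes an edge, or it is a standard twisted strip that collapses onto an arc. The remaining inputs are Bennequin's inequality and the uniqueness of the unknot with $\tb=-1$. Destabilizing along a convex spanning surface is the strategy of Etnyre and Honda \cite{EH}, and collapsing a disk onto a Legendrian skeleton goes back to \cite{EF}. The graphs $G_l$ below and the vertex twist were introduced in \cite{LO-Theta}, where twists are expressed through other moves. Here we go the other way and express everything through twists.

We keep the notation of \cite{LO-Theta}. The edges $e_1,e_2,e_3$ of $\Theta$ run from $v_1$ to $v_2$, indices are taken mod $3$, and $\gamma_i$ is the oriented cycle $e_i-e_{i+1}$. A Legendrian embedding $\theta$ has invariants
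\[
\tbbf=(\tb(\gamma_i))_{i=1,2,3},\qquad \rotbf=(\rot(\gamma_i))_{i=1,2,3},\qquad \Rot=\textstyle\sum_i\rot(\gamma_i).
\]
The {\it sign} $\sigma_\theta(v)$ of a vertex is $+1$ if $e_1,e_2,e_3$ leave $v$ in counterclockwise order in the oriented contact plane, and $-1$ otherwise.

For $l\in\frac12\ZZ$ with $l\geq-\frac12$, the front of $G_l$ consists of three arcs without cusps joining two points. The lower two arcs cross each other $2l+1$ times, and the top arc crosses neither. For $\sigma=\pm1$, let $\theta_\sigma$ be $G_{-1/2}$, labeled so that $v_1$ has sign $\sigma$. The {\it vertex twist} $T_i$ makes the two edges of $\gamma_i$ cross once next to $v_2$; see Section~\ref{sec:moves}. For a word $w=a_1\cdots a_k$ in the letters $1,2,3$, possibly empty, put
\[
\theta_\sigma(w)=T_{a_k}\cdots T_{a_1}\theta_\sigma .
\]

\begin{theorem}
\label{thrm:words}
Every topologically trivial Legendrian embedding of $\Theta$ in $(S^3,\xi_{std})$ is Legendrian isotopic to some $\theta_\sigma(w)$. Two such embeddings are Legendrian isotopic if and only if they have the same $\tbbf$, $\rotbf$ and sign at $v_1$.
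\end{theorem}

Call a pair $(\tbbf,\rotbf)\in\ZZ^6$ {\it admissible} if $\Rot\in\{-1,0,1\}$ and, for each $i$,
\[
\tb(\gamma_i)+|\rot(\gamma_i)|\leq-1,\qquad \tb(\gamma_i)+\rot(\gamma_i)\equiv1 \pmod 2 .
\]
Relabeling the edges by $\tau\in S_3$ changes $(\tbbf,\rotbf)$ by a linear map $\rho_3(\tau)$. The transposition of $e_i$ and $e_{i+1}$ replaces $\gamma_i$ by $-\gamma_i$ and $\gamma_{i\pm1}$ by $-\gamma_{i\mp1}$. Exchanging the two vertices fixes $\tbbf$ and negates $\rotbf$.

\begin{theorem}
\label{thrm:main}
Up to Legendrian isotopy, topologically trivial Legendrian embeddings of $\Theta$ in $(S^3,\xi_{std})$ are classified as follows.
\begin{enumerate}
\item The nondestabilizeable embeddings are exactly the labelings of the graphs $G_l$, and these graphs are pairwise distinct. Every embedding is obtained from one of them by edge stabilizations.
\item A pair $(\tbbf,\rotbf)$ is realized if and only if it is admissible.
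\item An admissible pair is realized by exactly two embeddings if $\Rot=0$, and by exactly one if $\Rot=\pm1$.
\item Let $(\tbbf,\rotbf)$ be admissible with $\Rot=0$. Up to relabeling the edges, it is realized by one embedding if $\rho_3(\tau)$ fixes $(\tbbf,\rotbf)$ for some transposition $\tau$, and by two otherwise.
\item If the vertices may be relabeled as well, then (4) holds with the condition that $\rho_3(\tau)\cdot(\tbbf,\rotbf)=(\tbbf,\pm\rotbf)$ for some transposition $\tau$.
\end{enumerate}
\end{theorem}

Parts (1)--(4) are the classification theorem of \cite{LO-Theta}. There, part (4) is stated without restricting relabelings to the edges. Remark~\ref{rem:relabel} shows that the unrestricted statement must be replaced by (5).

\section{Background}
\label{sec:background}

\subsection{Legendrian graphs}
\label{sub:graphs}

Edges are smooth arcs that leave each vertex in distinct directions, and this is required throughout a Legendrian isotopy. In particular, the signs of the vertices are invariants. We write $\simeq$ for Legendrian isotopy of labeled graphs. A graph is {\it topologically trivial} if it lies on a smoothly embedded sphere. Graphs and their isotopies can be made to miss a point, so we work in $\RR^3$ with the contact form $\alpha=dz-y\,dx$.

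The {\it front} is the projection to the $xz$-plane. It gives the invariants of a cycle by
\[
\tb=\text{writhe}-\tfrac12\#\text{cusps},\qquad \rot=\tfrac12(\#\text{down cusps}-\#\text{up cusps}),
\]
where a vertex counts as a cusp if both edges of the cycle lie on the same side of it. Edges on the same side of a vertex, read from bottom to top, are in counterclockwise order. An {\it edge stabilization} adds a zigzag to an edge. Its result depends only on the edge and on whether the two new cusps are traversed upward or downward. A graph is {\it nondestabilizeable} if it is not isotopic to an edge stabilization.

Near a vertex $v$, the projection of the graph to the $xy$-plane is an embedded tripod, and the edges are recovered from it by integrating $dz=y\,dx$ outward from $v$. We may therefore redraw the tripod inside a disk of small radius $\epsilon$ and lift the result. The heights at the rim change by $O(\epsilon^2)$, and we absorb this error by a small change of the edges farther out. Planar isotopies of the tripod lift in this way to Legendrian isotopies. Thus we can straighten the ends of the edges and rotate them to any position with the same cyclic order. A sphere containing the graph can be carried along, since near $v$ it is given by a height function of $(x,y)$.

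\begin{theorem}[\cite{Bennequin,EF}]
\label{thrm:unknot}
Every Legendrian unknot satisfies $\tb+|\rot|\leq-1$. Any two oriented Legendrian unknots with $\tb=-1$ are Legendrian isotopic.
\end{theorem}

\subsection{Convex disks}

A disk $D$ with Legendrian boundary is {\it convex} if some contact vector field $X$ is transverse to it. The {\it dividing set} is the zero set of $\alpha(X)$ on $D$, and the sign of $\alpha(X)$ gives each complementary region a sign. We use three standard facts.

For any $n\geq1$, a Legendrian knot $\gamma$ has a neighborhood with coordinates $(x,y,t)$, where $x\in\RR/2n\ZZ$, in which
\begin{equation}
\label{eq:collar}
\gamma=\{y=t=0\},\qquad \xi=\ker\big(\sin(\pi x)\,dy+\cos(\pi x)\,dt\big).
\end{equation}
The parametrization of $\gamma$ by $x$ can be prescribed. The {\it standard collar} is $A=\{t=0,\ y\geq0\}$. It is tangent to $\xi$ where $x\in\ZZ$, and $\xi$ twists by $-\frac12$ relative to $A$ along each unit interval of $\gamma$.

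\begin{proposition}[{\cite[Proposition 3.1 and Theorem 3.5]{Honda}}]
\label{prop:convex}
Let $D$ be a disk in $(S^3,\xi_{std})$ with boundary $\gamma$ and standard collar. After a $C^\infty$-small perturbation away from $\gamma$, it is convex with $X=\del_t$ near $\gamma$. Its dividing set consists of $n$ arcs, with endpoints at $x\in\frac12+\ZZ$, and has no closed components.
\end{proposition}

\begin{proposition}[{\cite[Lemma 3.9 and the preceding discussion]{EH}}]
\label{prop:bypass}
Suppose in addition that $n\geq2$ and that a dividing arc joins $x=j-\frac12$ to $x=j+\frac12$. After a small isotopy fixed near $\gamma$, the disk $D$ contains a half-disk, called a bypass, that meets $\gamma$ in the arc $[j-1,j+1]$. Pushing $\gamma$ across the bypass is a destabilization, supported in a small neighborhood of the bypass.
\end{proposition}

\begin{proposition}[{Giroux flexibility, \cite{Giroux}, \cite[\S3.1]{Honda}}]
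\label{prop:flex}
Let $\phi:D'\to D$ be a diffeomorphism of convex disks that preserves orientations, dividing sets and signs. Let $N=D\times(-\epsilon,\epsilon)$ be swept out by the flow of $X$. Then there is a coorientation-preserving contact embedding $\psi$ of a neighborhood of $D'$ with $\psi(D')\subset N$ and $\psi(\del D')=\del D$. Moreover, $\psi(p)=\phi(p)$ whenever $D'$ is tangent to $\xi$ at $p$ and $D$ is tangent to $\xi$ at $\phi(p)$.
\end{proposition}

The last clause is not always stated, so we recall how the usual proof gives it. Cutting off $X$ identifies $N$ with $D\times\RR$, carrying an invariant contact form. After identifying the disks by $\phi$ and rescaling, the two invariant forms are $\beta_0+u\,dt$ and $\beta_1+u\,dt$, with the same function $u$. The forms $\alpha_s$ interpolating linearly between them are contact. Gray's vector field $V_s\in\ker\alpha_s$ is defined by $d\alpha_s(V_s,\cdot)=\beta_0-\beta_1$ on $\ker\alpha_s$. It is independent of $t$. It is tangent to the curves $\del D\times\{t\}$, because they are Legendrian for all $s$, and it vanishes where $\beta_0=\beta_1=0$. Its flow gives $\psi$.

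\section{Vertex twists and stabilizations}
\label{sec:moves}

\begin{definition}
The {\it vertex twist} $T_i\theta$ is obtained from $\theta$ by redrawing the tripod at $v_2$ in the $xy$-plane so that $e_i$ and $e_{i+1}$ cross once, transversally, and there are no other double points.
\end{definition}

Such a picture is unique up to planar isotopy, as one sees by cutting the disk along the third edge. Its lift is always embedded, because the two heights over the crossing differ by the area of the lobe between the crossing and the vertex. The twist can also be performed continuously in families: in polar coordinates, multiply the angle between the two edges by a fixed function of $r/\epsilon$ increasing from $-1$ to $1$. Hence $T_i$ is well defined on Legendrian isotopy classes. It preserves the topological type of the graph. It commutes with edge stabilizations, which can be done away from $v_2$.

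Suppose that in the front $e_i$ and $e_{i+1}$ lie on one side of $v_2$ and the third edge lies on the other. Then $T_i$ simply {\it inserts a crossing between these two edges next to $v_2$}. Indeed, the crossing can be inserted so that the difference of their heights gains exactly one critical point, and this is the one new double point in the $xy$-plane.

\begin{lemma}
\label{lemma:invariants}
The twist $T_i$ lowers $\tb(\gamma_i)$ by $1$, adds $\sigma_\theta(v_2)$ to $\rot(\gamma_i)$, and reverses the sign of $v_2$. It does not change the sign of $v_1$ or the invariants of the other two cycles.
\end{lemma}

\begin{proof}
Rotate the ends at $v_2$ into the position just described. The two strands of $\gamma_i$ run in opposite directions, so the new crossing is negative. We have $\sigma_\theta(v_2)=1$ exactly when $e_i$ lies below $e_{i+1}$, that is, when $v_2$ is an up cusp of $\gamma_i$. The twist exchanges the two ends, so it reverses both the sign and the direction of this cusp. The other cycles gain no crossings or cusps.
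\end{proof}

For $a\neq b$, the cycles $\gamma_a$ and $\gamma_b$ share one edge and traverse it in opposite directions. Let $S_{ab}$ be the stabilization of this edge that raises $\rot(\gamma_a)$ and lowers $\rot(\gamma_b)$. These are all six edge stabilizations.

\begin{lemma}
\label{lemma:two-twists}
Let $a\neq b$. Then $T_bT_a\theta\simeq S_{ab}\theta$ if $\sigma_\theta(v_2)=1$, and $T_bT_a\theta\simeq S_{ba}\theta$ if $\sigma_\theta(v_2)=-1$.
\end{lemma}

\begin{proof}
Write $\gamma_a=e\cup e'$ and $\gamma_b=e\cup e''$. Arrange that near $v_2$ the edges $e'$ and $e''$ are the negative and positive $x$-axes, and that $e$ lies to the right of $v_2$. By the symmetry $(x,y,z)\mapsto(x,-y,-z)$, we may assume that $e$ arrives from the upper right, as in Figure~\ref{fig:twists}(a).

Rotate the end of $e$ through the half-space $y>0$ to the left side of the vertex. This is a Reidemeister move for graphs \cite{BI}, modeled by the arcs
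\[
s\mapsto\big(s^2+cs,\ s,\ \tfrac23s^3+\tfrac12cs^2\big),\qquad s\geq0,
\]
as $c$ decreases through $0$. Now $e$ crosses $e'$, has a cusp below it, and arrives from the lower left, as in (b). The twist $T_a$ inserts a second crossing of $e$ with $e'$, as in (c). Pulling the cusp back through $e'$ by a Reidemeister II move gives (d).

Thus $T_a$ makes $e$ pass above the vertex, turn at a down cusp, and arrive from the upper left. By the symmetry $(x,y,z)\mapsto(-x,-y,z)$, the twist $T_b$ then does the same from left to right, on a smaller scale. The result (e) is the original graph with a zigzag on $e$. Lemma~\ref{lemma:invariants} tells us which of the two stabilizations it is.
\end{proof}

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=0.97]
\foreach \k/\name in {0/a,1/b,2/c,3/d,4/e}{
  \draw (2.6*\k-1.1,0)--(2.6*\k+1.1,0);
  \fill (2.6*\k,0) circle (1.3pt);
  \node at (2.6*\k,-0.8) {\small (\name)};
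}
\node at (-0.8,-0.22) {\small $e'$};
\node at (0.8,-0.22) {\small $e''$};
\node at (0.65,0.7) {\small $e$};
\draw[thick] (0,0) .. controls (0.4,0) and (0.8,0.45) .. (1.1,0.9);
\begin{scope}[xshift=2.6cm]
\draw[thick] (0,0) .. controls (-0.35,0) and (-0.6,-0.15) .. (-0.8,-0.35);
\draw[thick] (-0.8,-0.35) .. controls (-0.7,-0.25) and (-0.62,-0.12) .. (-0.56,0)
  .. controls (-0.3,0.52) and (0.6,0.6) .. (1.1,0.9);
\end{scope}
\begin{scope}[xshift=5.2cm]
\draw[thick] (-0.8,-0.35) .. controls (-0.7,-0.25) and (-0.52,-0.1) .. (-0.4,0)
  .. controls (-0.3,0.083) and (-0.27,0.12) .. (-0.21,0.12)
  .. controls (-0.13,0.12) and (-0.12,0) .. (0,0);
\draw[thick] (-0.8,-0.35) .. controls (-0.7,-0.25) and (-0.62,-0.12) .. (-0.56,0)
  .. controls (-0.3,0.52) and (0.6,0.6) .. (1.1,0.9);
\end{scope}
\begin{scope}[xshift=7.8cm]
\draw[thick] (1.1,0.9) .. controls (0.4,0.6) and (-0.3,0.35) .. (-0.7,0.35);
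\draw[thick] (-0.7,0.35) .. controls (-0.35,0.35) and (-0.35,0) .. (0,0);
\end{scope}
\begin{scope}[xshift=10.4cm]
\draw[thick] (1.1,0.9) .. controls (0.4,0.7) and (-0.3,0.5) .. (-0.7,0.5);
\draw[thick] (-0.7,0.5) .. controls (-0.2,0.5) and (0.1,0.25) .. (0.6,0.25);
\draw[thick] (0.6,0.25) .. controls (0.3,0.25) and (0.3,0) .. (0,0);
\end{scope}
\end{tikzpicture}
\caption{Fronts near $v_2$. Panels (a) and (b) show $\theta$, panels (c) and (d) show $T_a\theta$, and panel (e) shows $T_bT_a\theta$.}
\label{fig:twists}
\end{figure}

\begin{corollary}
\label{cor:relation}
For all $a,b,c\in\{1,2,3\}$ we have $T_cT_bT_a\theta\simeq T_aT_bT_c\theta$.
\end{corollary}

\begin{proof}
There is nothing to prove if $a=c$, so by symmetry we may assume $a\neq b$. Write $T_bT_a\theta\simeq S\theta$ as in Lemma~\ref{lemma:two-twists}. The graph $T_c\theta$ has the opposite sign at $v_2$, so on it the same stabilization $S$ is given by $T_aT_b$. Hence
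\[
T_cT_bT_a\theta\simeq T_cS\theta\simeq ST_c\theta\simeq T_aT_bT_c\theta.\qedhere
\]
\end{proof}

\section{Classification of $\Theta$-graphs}
\label{sec:classification}

We begin with a model disk. Fix $n\geq1$. Choose a function $f$ on $[0,1]$ that is smooth with exactly $n-1$ zeros in $(0,1)$, all simple, and that satisfies $|f|=x^{3/2}$ near $0$ and $|f|=(1-x)^{3/2}$ near $1$. Put
\[
D_n=\{(x,\ sf'(x),\ sf(x)) : 0\leq x\leq1,\ -1\leq s\leq1\}.
\]
This is a smooth disk; near the origin, for instance, it is the region $y^2\leq\frac94x$ in the surface $z=\frac23xy$. Its boundary is the Legendrian unknot with front $z=\pm f(x)$, which has two cusps and $n-1$ crossings. The disk is tangent to $\xi$ at both cusps.

\begin{lemma}
\label{lemma:model}
The disk $D_n$ is convex. Its dividing set consists of $n$ parallel arcs, each separating the two cusps.
\end{lemma}

\begin{proof}
On each of the $n$ intervals between consecutive zeros of $f$, choose a function $g$ with $g'<0$ that equals $1/|f|$ near the left end and $-1/|f|$ near the right end. Then $h=gf$ extends smoothly to $[0,1]$, and equals $\pm1$ near each zero of $f$. The vector field $X=h\,\del_z+h'\,\del_y$ preserves $\alpha$. It is transverse to $D_n$ at the cusps, where it is $\pm\del_z$, and elsewhere because $hf'-h'f>0$. Finally, $\alpha(X)=h$ has one zero in each interval.
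\end{proof}

Let $K$ be an oriented Legendrian knot. Take a small coorientation-preserving Darboux chart in which $K$ is the positively oriented $x$-axis, and replace the segment $[0,1]$ of $K$ by $\del D_n$. We call the resulting $\Theta$-graph the {\it $n$-bubble} $B_n(K)$. We label the left cusp $v_1$ and the cycle $\del D_n$ by some $\gamma_i$. For given $i$ there are two ways to label the edges of this cycle, distinguished by the sign of $v_1$.

Once $i$ and this sign are fixed, $B_n(K)$ depends only on the Legendrian isotopy class of $K$, for the same reason that stabilization does. Namely, the dilations $(x,y,z)\mapsto(\lambda x,\lambda y,\lambda^2z)$ shrink the bubble, and the germs of such charts along $K$ form a connected space, as do the choices of $\pm f$. Two further properties are immediate. First, the two cycles other than $\gamma_i$ are Legendrian isotopic to $K$, by varying $s$. Second, drawing the bubble on a horizontal segment of a front of $K$ shows that
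\begin{equation}
\label{eq:bubble}
B_{n+1}(K)\simeq T_iB_n(K).
\end{equation}

The next proposition is the only place where we use convex surfaces.

\begin{proposition}
\label{prop:dichotomy}
Let $\theta$ be topologically trivial, let $\gamma_i$ be any cycle of least Thurston--Bennequin number, and put $n=-\tb(\gamma_i)$. Then either $\theta$ is an edge stabilization, or $\theta\simeq B_n(K)$ for a Legendrian unknot $K$, with $\gamma_i$ as the bubble.
\end{proposition}

\begin{proof}
After a cyclic shift of indices we may take $i=2$. Adjust the ends of the edges so that $\gamma=e_2\cup e_3$ is smooth. Let $\Sigma$ be a sphere containing $\theta$, and let $D\subset\Sigma$ be the disk bounded by $\gamma$ that does not contain $e_1$. At both of its ends, $e_1$ points away from $D$.

\smallskip
{\it Step 1: making $D$ convex.}
The sphere $\Sigma$ is tangent to $\xi$ at the vertices, so $\xi$ has a twisting number $\tw(e_j)\in\frac12\ZZ$ relative to $\Sigma$ along each edge. These numbers satisfy $\tw(e_j)+\tw(e_{j+1})=\tb(\gamma_j)$. By the choice of $\gamma_2$ and Theorem~\ref{thrm:unknot},
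\begin{align*}
2\tw(e_2)&=\tb(\gamma_1)+\tb(\gamma_2)-\tb(\gamma_3)\leq\tb(\gamma_1)<0,\\
2\tw(e_3)&=\tb(\gamma_3)+\tb(\gamma_2)-\tb(\gamma_1)\leq\tb(\gamma_3)<0.
\end{align*}
Hence $k=-2\tw(e_2)$ is an integer with $0<k<2n$.

Choose coordinates \eqref{eq:collar} along $\gamma$ with $v_1$ at $x=0$ and $e_2=[0,k]$. After possibly negating $y$ and $t$, the collar $A$ leaves $v_1$ in the same direction as $D$. Along each of $e_2$ and $e_3$, the contact planes have the same twisting relative to $A$ as to $D$. So $A$ and $D$ also leave $v_2$ in the same direction, and their framings of $\gamma$ are homotopic relative to the vertices. We can therefore rotate $D$ about $\gamma$ until it has the standard collar, keeping its tangent planes at the vertices fixed. Now make $D$ convex by Proposition~\ref{prop:convex}. It still meets $e_1$ only at the vertices, where $e_1$ points away from it. Both $e_2$ and $e_3$ meet the dividing set.

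\smallskip
{\it Step 2: some dividing arc has both ends on one edge.}
Say that this edge is $e_2$. An innermost such arc joins $j-\frac12$ to $j+\frac12$, where $0<j<k$. It is not the only dividing arc, since $e_3$ meets the dividing set too. Proposition~\ref{prop:bypass} gives a bypass along $[j-1,j+1]\subset e_2$. Its corners may be vertices, so we slide both ends of $e_1$ a short way along $\gamma$ into $e_3$. This is a Legendrian isotopy of $\theta$, and it keeps the interior of $e_1$ off $D$ because $e_1$ points away from $D$. The bypass now meets $\theta$ only in the interior of $e_2$. Thus $\theta$ is a stabilization along $e_2$.

\smallskip
{\it Step 3: every dividing arc joins $e_2$ to $e_3$.}
Then the $n$ arcs are parallel and each separates $v_1$ from $v_2$. Choose the transverse vector fields on $D_n$ and $D$, and with them the orientations, so that the left cusp and $v_1$ lie in positive regions. By Lemma~\ref{lemma:model}, there is a diffeomorphism $D_n\to D$ that preserves orientations, dividing sets and signs, and sends the left and right cusps to $v_1$ and $v_2$. Apply Proposition~\ref{prop:flex}, with $N$ so thin that it meets $e_1$ only at the vertices. We obtain a contact chart in which $\gamma=\del D_n$, the vertices are the cusps, and $e_1$ is otherwise disjoint from $D_n$.

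The edge $e_1$ leaves $N$ transversally at both ends, so it points away from $D_n$. In the chart, its ends therefore lie in $x<0$ and $x>1$, and we can straighten them onto the $x$-axis. Let $K$ be the union of $e_1$ with the segment $[0,1]$ of that axis. For $0<\lambda\leq1$, the contactomorphisms
\[
(x,y,z)\mapsto(x,\lambda y,\lambda z)
\]
fix the axis and map $D_n$ into itself. Applying them to $\gamma$ is a Legendrian isotopy of $\theta$ that shrinks $\gamma$ into an arbitrarily thin neighborhood of the segment. Hence $\theta\simeq B_n(K)$. The knot $K$ is trivial because it is isotopic to $\gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:words}]
We prove the first statement by induction on $-\sum_i\tb(\gamma_i)$, which is at least $3$. Suppose that $\tbbf=(-1,-1,-1)$. Then $\theta$ is not a stabilization, by Theorem~\ref{thrm:unknot}. Proposition~\ref{prop:dichotomy} with $i=2$ gives $\theta\simeq B_1(K)$, where $\tb(K)=-1$. This $K$ is unique, so $\theta$ is determined by the sign $\sigma$ of $v_1$. Since $\theta_\sigma$ also has $\tbbf=(-1,-1,-1)$, we get $\theta\simeq\theta_\sigma$.

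In every other case, $\theta$ is a stabilization or an $n$-bubble with $n\geq2$. By Lemma~\ref{lemma:two-twists} or by \eqref{eq:bubble}, it is obtained by twists from a topologically trivial graph with larger $\sum_i\tb(\gamma_i)$. This completes the induction.

For the second statement, give the letters of $w$ the alternating signs $\sigma,-\sigma,\sigma,\dots$. Let $p_i$ and $q_i$ be the numbers of positive and negative occurrences of the letter $i$. The graph $\theta_\sigma$ has $\rotbf=0$, and both of its vertices have sign $\sigma$. By Lemma~\ref{lemma:invariants}, the graph $\theta_\sigma(w)$ has sign $\sigma$ at $v_1$, and
\begin{equation}
\label{eq:count}
\tb(\gamma_i)=-1-p_i-q_i,\qquad \rot(\gamma_i)=p_i-q_i.
\end{equation}
So $\sigma$, $\tbbf$ and $\rotbf$ determine $w$ up to permuting the letters in odd positions and permuting those in even positions. These permutations are generated by the exchanges $\cdots abc\cdots\leftrightarrow\cdots cba\cdots$, which preserve the Legendrian isotopy class by Corollary~\ref{cor:relation}. The converse holds because $\sigma_\theta(v_1)$, $\tbbf$ and $\rotbf$ are invariants.
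\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main}]
(1) If $w$ contains two different letters, then it contains two adjacent different letters. By Lemma~\ref{lemma:two-twists}, and because stabilizations commute with twists, $\theta_\sigma(w)$ is a stabilization of the graph obtained by deleting them. Repeating this, we reach a word $a^k$ with $k\geq0$. In $\theta_\sigma(a^k)$ the two cycles other than $\gamma_a$ have $\tb=-1$. They cover all three edges, so this graph is nondestabilizeable by Theorem~\ref{thrm:unknot}.

The graph $G_l$ is topologically trivial, since it comes from $G_{-1/2}$ by twisting two edges at a vertex. Label it so that the lower two edges form $\gamma_a$ and $v_1$ has sign $\sigma$; every choice of $a$ and $\sigma$ is possible. Then $\tb(\gamma_a)=-2-2l$, and the other two cycles have $\tb=-1$. By Theorem~\ref{thrm:words} and \eqref{eq:count}, this embedding is $\theta_\sigma(a^{2l+1})$. The least Thurston--Bennequin number of a cycle distinguishes the different $G_l$.

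(2) and (3). Solve \eqref{eq:count} for $p_i$ and $q_i$. The conditions on the individual cycles in the definition of admissibility say exactly that these six numbers are nonnegative integers, and we have $\Rot=\sum p_i-\sum q_i$. The prescribed letters can be arranged with alternating signs, starting with $\sigma$, if and only if $\Rot\in\{0,\sigma\}$. Thus both values of $\sigma$ occur if $\Rot=0$, only $\sigma=\Rot$ occurs if $\Rot=\pm1$, and neither occurs otherwise. By Theorem~\ref{thrm:words}, each value that occurs gives exactly one embedding.

(4) and (5). Let $\theta^+$ and $\theta^-$ be the two embeddings, with signs $+1$ and $-1$ at $v_1$. As $\Rot=0$, their words have even length, so in each of them the two vertices have the same sign. Relabel $\theta^+$ by permuting the edges by $\tau\in S_3$ and possibly exchanging the vertices. The new sign at $v_1$ is the sign of $\tau$. By Theorem~\ref{thrm:words}, the result is isotopic to $\theta^-$ if and only if $\tau$ is a transposition and the relabeling fixes $(\tbbf,\rotbf)$. If the vertices are not exchanged, the latter condition says that $\rho_3(\tau)$ fixes $(\tbbf,\rotbf)$. If they are, it says that $\rho_3(\tau)\cdot(\tbbf,\rotbf)=(\tbbf,-\rotbf)$.
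\end{proof}

\begin{remark}
\label{rem:relabel}
The conditions in (4) and (5) differ. The admissible pair $\tbbf=(-3,-2,-2)$, $\rotbf=(2,-1,-1)$ is fixed by no transposition, but exchanging $e_1$ and $e_2$ sends it to $(\tbbf,-\rotbf)$. Its two embeddings are obtained from $G_{-1/2}$ by adding a downward zigzag to one of the upper two edges and an upward zigzag to the other. Their images are exchanged by $(x,y,z)\mapsto(-x,-y,z)$, which is contact isotopic to the identity and swaps the vertices. So this pair is realized by only one unlabeled graph.
\end{remark}

\end{document}
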